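\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcounter{defn}
\newcounter{exmp}
\newenvironment{definition}{\refstepcounter{defn}\begin{trivlist}\item[]\textbf{Definition \thedefn}}{\end{trivlist}}
\newenvironment{example}{\refstepcounter{exmp}\begin{trivlist}\item[]\textbf{Example \theexmp}}{\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[]\textbf{Remark}}{\end{trivlist}}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[]\textit{#1.}}{\hfill$\square$\end{trivlist}}

\begin{document}
\title{The Lie--Wirtinger theorem and the converse of Abel's theorem without differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
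\maketitle

{\small
\begin{description}
\item[R\'esum\'e.] Soient $u_1,\ldots,u_{2n}$ des fonctions continues sur un domaine de $\R^n$, $n\geq 2$, dont $n$ quelconques forment des coordonn\'ees locales. Si elles v\'erifient $n+1$ relations ab\'eliennes continues ind\'ependantes, leur tissu est localement hom\'eomorphe \`a celui d'une courbe alg\'ebrique de degr\'e $2n$. Le th\'eor\`eme de Lie--Wirtinger est donc vrai pour des courbes seulement continues. Nous \'etablissons aussi la r\'eciproque du th\'eor\`eme d'Abel pour des arcs de Jordan.
\item[Abstract.] Let $u_1,\ldots,u_{2n}$ be continuous functions on a domain of $\R^n$, $n\geq 2$, any $n$ of which are local coordinates. If they satisfy $n+1$ independent continuous abelian relations, their web is locally homeomorphic to the web of an algebraic curve of degree $2n$. Thus the Lie--Wirtinger theorem on hypersurfaces of double translation holds for merely continuous curves. This answers, for this functional equation, the question raised in the second part of Hilbert's fifth problem. We also prove the converse of Abel's theorem for continuous functions on Jordan arcs.
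\end{description}
}

\section{Introduction}

A hypersurface of $\R^{n+1}$, $n\geq 2$, is said to be \emph{of double translation} if it is a sum of $n$ curves in two ways:
\begin{equation}\label{dt}
\alpha_1(u_1)+\cdots+\alpha_n(u_n)=\alpha_{n+1}(u_{n+1})+\cdots+\alpha_{2n}(u_{2n}).
\end{equation}
The parameters $u_i$ are functions on the hypersurface. When any $n$ of them are local coordinates, they form a \emph{web}, and the $n+1$ components of (\ref{dt}) are \emph{abelian relations} of this web.

Abel's theorem provides solutions. One takes a curve of degree $2n$ and genus $n+1$ in $\PP^n$, its $2n$ points on a variable hyperplane, and the abelian integrals at these points. Lie proved for $n=2$ that such curves and their degenerations give all the solutions that do not lie in a plane \cite{Lie}. Poincar\'e found a second proof \cite{Poincare}, and Wirtinger treated every dimension \cite{Wirtinger}, see also \cite{Little}. This theorem characterizes the theta divisors of non-hyperelliptic Jacobians, and it is the model for the algebraization theorems of web geometry \cite{BB,CG,PP}.

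Equation (\ref{dt}) makes sense for continuous functions, but these proofs differentiate it several times. In the second part of his fifth problem, Hilbert asked how far the results on functional equations, and in particular on those of Abel, survive without differentiability \cite{Hilbert,Aczel}. Two special situations are understood. If the inner functions $u_i$ are smooth, measurable abelian relations are smooth; see J\'arai \cite{Jarai}, and Pirio \cite{Pirio} for analyticity. For hexagonal planar webs, whose relations have three terms, topological methods go back to Blaschke's school \cite{BB}. In (\ref{dt}) the inner functions are themselves unknown, and there is in general no shorter relation. To our knowledge, the continuous case was open even for $n=2$.

\bigskip
We show that continuity is enough, in every dimension. A continuous web of $2n$ foliations with $n+1$ independent continuous relations is, near each of its points, homeomorphic to an algebraic web, and its relations are abelian integrals (Theorem \ref{main}). In particular, a continuous hypersurface (\ref{dt}) which does not lie in a hyperplane is real analytic (Corollary \ref{cor}). With only $n$ relations this fails (Example \ref{sharp}). General position is part of the definition of a web, and we do not classify the solutions of (\ref{dt}) for which it fails.

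Here is the idea for $n=2$. Poincar\'e linearizes the web by taking the tangent plane as a coordinate. We have no tangent planes, so we use the local extrema of a linear function on the surface. Such a function has two expressions
$$F=f_1(u_1)+f_2(u_2)=-f_3(u_3)-f_4(u_4).$$
Its local maxima therefore form a product set in both systems of coordinates. Among the maxima of a given prominence, the second highest must then lie on an axis of each system through the highest one, and this is impossible. So the $f_i$ cannot all oscillate wildly. A study of signs then shows that $F$ has at most one critical point in a fixed neighbourhood. The map which sends $F$ to this point replaces the inverse of the Gauss map. Composed with $u_i$, it has convex sublevel sets and convex superlevel sets, and this forces the leaves to be straight.

\bigskip
It remains to algebraize a linear web which is only continuous. For holomorphic germs this is the converse of Abel's theorem, due to Lie, Darboux, Wirtinger and Griffiths \cite{Griffiths,HP,PP}. We extend it to continuous functions on any number of Jordan arcs (Theorem \ref{abel}). We use the commutation formula for the derivatives of the Abel--Radon transform, which comes from Darboux's lemma \cite{Henkin} and which Dinh applied to $\mathcal{C}^1$ data on real curves \cite{Dinh}. It remains valid for continuous data in the sense of distributions. The arcs are then recovered from a Hankel matrix of traces, as in the holomorphic case \cite{Weimann}.

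\section{The problem of double translation}

Let $U$ be a connected open subset of $\R^n$, $n\geq 2$. For a set $K$ of indices we write $u_K=(u_k)_{k\in K}$. The letter $I$ always denotes a subset of $\{1,\ldots,2n\}$ with $n$ elements, and $J$ denotes its complement.

\begin{definition}
A \emph{topological web} is a system of continuous functions $u_1,\ldots,u_{2n}:U\to\R$ such that every $u_I$ is a local homeomorphism. An \emph{abelian relation}, or simply a \emph{relation}, is a system $f=(f_i)$ of continuous functions $f_i:u_i(U)\to\R$ such that $\sum f_i\circ u_i$ is constant. It is \emph{trivial} if every $f_i$ is constant. The \emph{rank} is the dimension of the space of relations modulo the trivial ones.
\end{definition}

An \emph{abelian differential} on a reduced curve $C\subset\mathbb{CP}^n$ is a rational $1$-form whose trace on hyperplane sections vanishes.

\begin{theorem}\label{main}
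Let $(u_i)$ be a topological web of rank at least $n+1$, and let $x_0\in U$. There exist a real algebraic curve $C\subset\mathbb{CP}^n$ of degree $2n$ and a homeomorphism $x\mapsto H(x)$, from a neighbourhood of $x_0$ onto an open set of real hyperplanes, with the following properties.
\begin{enumerate}
\item $H(x)$ meets $C$ transversally at $2n$ real points $p_1(x),\ldots,p_{2n}(x)$.
\item $u_i=\varphi_i\circ p_i$, where $\varphi_i$ is a homeomorphism from a real arc of $C$ onto an interval.
\item For every relation $f$ there is an abelian differential $\omega$ on $C$ such that, near $x_0$ and for all $i$,
$$f_i(u_i(x))-f_i(u_i(x_0))=\int_{p_i(x_0)}^{p_i(x)}\omega .$$
\end{enumerate}
Moreover, the rank is exactly $n+1$.
\end{theorem}

\begin{remark}
Nothing beyond continuity is assumed, either of the $u_i$ or of the $f_i$. The conclusion holds at every point of $U$. The curve $C$ may be singular or reducible.
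\end{remark}

Every point has a neighbourhood on which all the maps $u_I$ are injective. An \emph{$I$-box} is a subset of such a neighbourhood which $u_I$ maps onto a product of intervals, called its \emph{sides}. Fixing $n-1$ of the coordinates of a box gives an \emph{axis}. The other $n+1$ functions are injective along an axis. Hence:
\begin{quote}
$(*)$ In an $I$-box, each $u_j$, $j\in J$, is strictly monotone in each coordinate $u_i$, $i\in I$. By connectedness, the sense of variation does not depend on the other coordinates.
\end{quote}
Given a relation $f$ and a set $I$, we shall use the function
\begin{equation}\label{F}
F=\sum_{i\in I}f_i\circ u_i=\mathrm{const}-\sum_{j\in J}f_j\circ u_j .
\end{equation}
It is a sum of functions of one variable both in the chart $u_I$ and in the chart $u_J$.

\begin{definition}
Let $Z_i$ be the closed set of the points $t\in u_i(U)$ such that $f_i$ is strictly monotone on no neighbourhood of $t$. A point $x\in U$ is \emph{critical} for $f$ if $u_i(x)\in Z_i$ for all $i$. We denote by $Z$ the set of critical points.
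\end{definition}

By Rolle's argument, $Z_i$ is the closure of the set of points where $f_i$ has a local extremum, strict or not. An isolated point of $Z_i$ is a strict extremum, and $f_i$ is strictly monotone on either side of it.

\begin{proposition}\label{one}
Every point of $U$ has a neighbourhood $V$ in which each non-trivial relation has at most one critical point.
\end{proposition}

The proof needs four lemmas.

\begin{lemma}\label{uc}
If $n$ of the functions $f_i\circ u_i$ are constant on a non-empty open set, the relation $f$ is trivial.
\end{lemma}

\begin{proof}
Let $P_i$ be the open set where $f_i$ is locally constant, and let $P$ be the set of the $x$ with $u_i(x)\in P_i$ for all $i$. By (\ref{F}), a point $x$ belongs to $P$ as soon as $u_i(x)\in P_i$ for $n$ indices. So $P\neq\emptyset$.

Let $y\in\overline P$, and suppose that $u_k(y)\in P_k$ for $k$ in a set $K$ of $n-1$ indices. We claim that $y\in P$. Choose two indices $j\neq j'$ outside $K$. We have $u_j(y)\in\overline{P_j}$, and $u_j,u_{j'}$ are part of a system of coordinates. So there are points $z$ arbitrarily close to $y$ with $u_j(z)\in P_j$ and $u_{j'}(z)=u_{j'}(y)$. Such a $z$ lies in $P$, because of the indices $K\cup\{j\}$. Thus $u_{j'}(y)\in P_{j'}$, and $y\in P$.

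It follows that $P$ is open and closed on every axis that it meets. It therefore contains every box that it meets, and $P=U$.
\end{proof}

The next lemma is a linking argument of the kind used in critical point theory.

\begin{lemma}\label{link}
If $u_i(x)\in Z_i$ for all $i$ in some set $I$, then $x$ is critical. In particular, in any box, $Z$ is the product of the intersections of the $Z_i$ with the sides.
\end{lemma}

\begin{proof}
As $Z$ is closed, we may assume that each $f_i$, $i\in I$, has a local extremum at $u_i(x)$. Use the chart $u_I$, centred at $x$. Write $\R^n=E_+\oplus E_-$, where $E_+$ is spanned by the directions in which $f_i$ has a local maximum and $E_-$ by the others. Near $0$ we have $F\leq F(0)$ on $E_+$ and $F\geq F(0)$ on $E_-$.

Suppose that some $f_j$, $j\in J$, is strictly monotone near $u_j(x)$. Let $\Phi_\varepsilon$ be the map which, in the chart $u_J$, adds $\pm\varepsilon$ to $u_j$. By (\ref{F}), the sign can be chosen so that $F\circ\Phi_\varepsilon<F$ near $x$.

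Let $D$ be a small closed ball of $E_+$ centred at $0$, and let $\mathrm{pr}$ be the projection onto $E_+$. For small $\varepsilon$, the map $y\mapsto y-\mathrm{pr}\,\Phi_\varepsilon(y)$ sends $D$ into itself. At a fixed point $y$, given by Brouwer's theorem, we have $\Phi_\varepsilon(y)\in E_-$. Then
$$F(0)\leq F(\Phi_\varepsilon(y))<F(y)\leq F(0),$$
which is absurd.
\end{proof}

\begin{lemma}\label{wild}
If $f$ is non-trivial, $Z$ has empty interior.
\end{lemma}

\begin{proof}
Suppose that $Z$ contains a connected open set $V$. After shrinking $V$, each $f_i$ is either constant on $u_i(V)$, or constant on no subinterval of it. By Lemma \ref{uc}, we can choose $I$ so that the second case holds for all $i\in I$. Since $u_i(V)\subset Z_i$, these $f_i$ are monotone on no subinterval of $u_i(V)$.

Every subinterval then contains a \emph{peak}, that is, a compact interval on which the maximum of $f_i$ is not attained at an end point. Indeed, take $a<c$ with $f_i(a)<f_i(c)$, and then $c'<b$ very close to $c$ with $f_i(c')>f_i(b)$. The interval $[a,b]$ is a peak.

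\smallskip
\emph{Step 1: $F$ has a strict local maximum in $V$.} Take an $I$-box $Q\subset V$ whose sides are peaks. The set $A$ where $F|_Q$ is maximal is a product of compact sets, and it lies in the interior of $Q$. Fix $j\in J$. By $(*)$, the maximum of $u_j$ on $A$ is attained at a single point $p$.

Let $Q'\subset Q$ be a $J$-box which is a neighbourhood of $p$. By (\ref{F}), $A\cap Q'$ is also a product in the chart $u_J$. A point of $A\cap Q'$ thus stays in $A$ when its coordinate $u_j$ is replaced by $u_j(p)$, and it then becomes $p$. So the points of $A\cap Q'$ differ from $p$ in at most one coordinate of $Q'$.

If $p$ were not isolated in $A$, there would be other points of $A\cap Q'$ on an axis of $Q$ through $p$. By $(*)$, they would differ from $p$ in all the $n\geq 2$ coordinates of $Q'$. Hence $p$ is isolated in $A$, and it is a strict local maximum.

\smallskip
\emph{Step 2: the second highest summit.} Assume that $F(p)=0$. Choose a compact $I$-box $Q_1$ and a compact $J$-box $Q_2$, both neighbourhoods of $p$ in $V$, such that $F<0$ on $(Q_1\cup Q_2)\setminus\{p\}$. For small $c>0$, the set
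$$N=\{x\in Q_1\cup Q_2:\ F(x)>-2c\}$$
is contained in $Q_1\cap Q_2$. Let $0<\varepsilon<c$. Call a point $x\in N$ a \emph{summit} if $F(x)\geq -c$ and if $F\leq F(x)$ on the connected component of $x$ in
\begin{equation}\label{super}
\{y\in N:\ F(y)>F(x)-\varepsilon\}.
\end{equation}
These are the maxima of prominence, or persistence, at least $\varepsilon$. The set (\ref{super}) does not change if $N$ is replaced by $Q_1$ or by $Q_2$.

In either box, write $F=\sum h_k(x_k)$. Let $S_k$ be the component of $x_k$ in the subset $\{h_k>h_k(x_k)-\varepsilon\}$ of the $k$-th side. A point $x$ with $F(x)\geq -c$ is a summit if and only if $h_k\leq h_k(x_k)$ on $S_k$ for every $k$. This condition is necessary, as one sees on the axes through $x$. Conversely, it gives $F\leq F(x)$ on $\prod S_k$, and $F\leq F(x)-\varepsilon$ on the boundary of this product relative to the box. So the component of $x$ stays in $\prod S_k$.

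Each $h_k$ attains its maximum only at the $k$-th coordinate of $p$. Consequently, if a summit differs from $p$ in some coordinate of either box, replacing this coordinate by that of $p$ gives a strictly higher summit.

For suitable $\varepsilon$ there is a summit other than $p$. To get one, take $i\in I$ and a peak of $f_i$ which is close to $u_i(p)$ but does not contain it. Replace the $i$-th coordinate of $p$ by a point where $f_i$ is maximal on this peak, and take $\varepsilon$ small.

By uniform continuity, two summits which are close enough lie in each other's component, so they have the same height. The summits therefore have only finitely many heights. Let $q$ be a highest summit among those different from $p$. By the above, $q$ differs from $p$ in exactly one coordinate of $Q_1$ and in exactly one coordinate of $Q_2$. This contradicts $(*)$.
\end{proof}

\begin{lemma}\label{discrete}
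If $f$ is non-trivial, $Z$ is discrete.
\end{lemma}

\begin{proof}
Suppose that $x\in Z$ is not isolated, and fix an index $a$. Using a chart which does not involve $u_a$, we find $c\neq a$ such that $t=u_c(x)$ is not isolated in $Z_c$. Choose a third index $b$ and a set $K$ of $n-2$ further indices. Take an open box around $x$ with coordinates $u_K,u_a,u_c$. On its slice $u_K=u_K(x)$, write $u_b=\beta(u_a,u_c)$.

Let $s$ be a point of $Z_a$ in the corresponding side, and let $t'\in Z_c\setminus\{t\}$ tend to $t$. By $(*)$, the equations
$$\beta(s_1,t')=\beta(s,t),\qquad \beta(s_2,t)=\beta(s,t')$$
have solutions $s_1,s_2$ which tend to $s$ and lie on opposite sides of $s$. By Lemma \ref{link}, the points $(s,t)$ and $(s,t')$ are critical. The same lemma, for the indices $K\cup\{b,c\}$, shows that $(s_1,t')$ and $(s_2,t)$ are critical. So $s_1,s_2\in Z_a$.

Thus, in this side, every point of the closed set $Z_a$ is a limit of points of $Z_a$ from the left and from the right. It follows that $Z_a$ contains the whole side. As $a$ is arbitrary, $Z$ is a neighbourhood of $x$, contrary to Lemma \ref{wild}.
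\end{proof}

\begin{proof}[Proof of Proposition \ref{one}]
Let $x_0\in U$, with $u_i(x_0)=0$ for all $i$. For every $I$, fix an open $I$-box around $x_0$. We first find two foliations which are adjacent.

Choose a set $K$ of $n-2$ indices and an index $a\notin K$. For small $s>0$, each of the $n+1$ remaining functions $u_j$ vanishes at exactly one point $y_j$ of the axis $\{u_K=0,\ u_a=s\}$, and these points lie in all our boxes. They are distinct, because $u_K$, $u_j$ and $u_{j'}$ vanish together only at $x_0$. Let $y_b$ be the first of them along the axis. After possibly changing its sign, $u_b$ is negative at all the other $y_j$.

Put $I=K\cup\{a,b\}$, and let $Q$ be the corresponding box. For $j\in J$, the function $u_j$ vanishes at $x_0$ and at a point where $u_K=0$ and $u_a>0>u_b$. By $(*)$, it has the same sense of variation in $u_a$ and in $u_b$. After changes of sign,
\begin{equation}\label{adj}
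\mbox{every $u_j$, $j\in J$, is increasing in $u_a$ and in $u_b$ on $Q$.}
\end{equation}

Choose a neighbourhood $V$ of $x_0$ such that, for every set $I'$ of $n$ indices, some $I'$-box contains $V$ and is contained in $Q$. Suppose that a non-trivial relation has two critical points $x\neq y$ in $V$.

Let $i\in I$, and choose $I'$ with $i\notin I'$. In the $I'$-box, take a coordinate in which $x$ and $y$ differ, and replace that of $x$ by that of $y$. We obtain a critical point $y'\in Q$, and $u_i(y')\neq u_i(x)$ by $(*)$. So $Z_i$ has at least two points in the $i$-th side of $Q$. It is discrete there, by Lemmas \ref{link} and \ref{discrete}. Of two consecutive points of $Z_i$, one is a local maximum of $f_i$.

Let $p\in Q$ be the point whose coordinates are these maxima. It is critical, and $F$ has a local maximum at $p$. For $j\in J$, the function $g_j=-f_j$ therefore has a local maximum at $u_j(p)$, which is an isolated point of $Z_j$. So $g_j$ increases strictly before this point and decreases strictly after it. Subtract constants so that all the $f_i\circ u_i$ vanish at $p$, and put $G_j=g_j\circ u_j$. Then $F=\sum_{j\in J}G_j$.

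Let $e_a,e_b$ be the coordinate vectors of the chart $u_I$. For small $r>0$, consider the points
$$q_1=p+re_a,\qquad q_2=p-re_b,\qquad q=p+re_a-re_b .$$
By (\ref{adj}), $u_j(q_2)<u_j(q)<u_j(q_1)$. Since $G_j\leq 0$ near $p$, we get
$$G_j(q)>\min\big(G_j(q_1),G_j(q_2)\big)\geq G_j(q_1)+G_j(q_2).$$
Summing over $j$ gives $F(q)>F(q_1)+F(q_2)$. But the first expression in (\ref{F}) gives $F(q)=F(q_1)+F(q_2)$.
\end{proof}

\begin{proposition}\label{lin}
Suppose that the rank is at least $n+1$, and let $x_0\in U$. There is a homeomorphism from an open set $\Omega\subset\mathbb{RP}^n$ onto a neighbourhood of $x_0$, under which every level set of every $u_i$ becomes the intersection of $\Omega$ with a hyperplane. Moreover, there is a relation $f^0$ such that, near $u_i(x_0)$, no $f^0_i$ is constant on an interval.
\end{proposition}

\begin{proof}
Assume that $u_i(x_0)=0$. Let $\A$ be a space of dimension $n+1$ of relations with $f_i(0)=0$ for all $i$. Its non-zero elements are non-trivial. Take $V$ as in Proposition \ref{one}, open and so small that all the $u_I$ are injective on it. Choose $\delta>0$ with $[-\delta,\delta]^n\subset u_I(V)$ for all $I$, and put
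$$V'=\{x\in V:\ |u_i(x)|<\delta\ \mbox{ for all } i\}.$$
Let $\Lambda$ be the set of the $f\in\A\setminus\{0\}$ which have a critical point in $V'$. Denote this point by $\pi(f)$, and put $\pi_i=u_i\circ\pi$.

For $f\in\Lambda$, Lemma \ref{link} and Proposition \ref{one} show that $\pi_i(f)$ is the only point of $Z_i$ in $[-\delta,\delta]$. So $f_i$ is strictly monotone on $[-\delta,\pi_i(f)]$ and on $[\pi_i(f),\delta]$, in opposite senses. We call \emph{type} of $f$ the list which says whether each $f_i$ has a maximum or a minimum at $\pi_i(f)$. We have $\pi(\lambda f)=\pi(f)$ for $\lambda\neq 0$, and $f$ and $-f$ have opposite types.

\smallskip
\emph{Step 1: the map $\pi$.} A strict extremum persists under small perturbations. With Lemma \ref{link}, this shows that $\Lambda$ is open, that $\pi$ is continuous, and that the type is locally constant.

Let $f^m\in\Lambda$ tend to $f\neq 0$, with $\pi(f^m)\to x\in V'$. Along a subsequence of constant type, we see that each $f_i$ attains its maximum or its minimum over $[-\delta,\delta]$ at $u_i(x)$. So $f\in\Lambda$ and $\pi(f)=x$. In particular, the fibres of $\pi$ are closed in $\A\setminus\{0\}$.

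They are also non-empty. Given $x\in V'$ and a set $I$, the $n$ linear conditions
$$f_i(u_i(x)+1/m)=f_i(u_i(x)),\qquad i\in I,$$
have a solution $f^m\in\A$ of norm $1$. By Rolle's argument and Lemma \ref{link}, $f^m\in\Lambda$ for large $m$, and $\pi(f^m)\to x$. A limit point of $(f^m)$ lies in $\pi^{-1}(x)$.

\smallskip
\emph{Step 2: the level sets of $\pi_i$.} Let $W\subset\Lambda$ be open and convex, and let $t\in\pi_i(W)$. Suppose for example that $f_i$ has a maximum for $f\in W$. Then $\pi_i(f)\leq t$ if and only if $f_i$ is non-increasing on $[t,\delta]$. This is a convex condition on $f$, and so is the condition $\pi_i(f)\geq t$. The same holds for every value of $t$.

The disjoint open sets $W\cap\{\pi_i<t\}$ and $W\cap\{\pi_i>t\}$ are therefore convex, and their complements in $W$ are convex. By the separation theorem, they are of the form $W\cap\{h<0\}$ and $W\cap\{h'<0\}$, with $h,h'$ affine and possibly equal to $1$. Thus
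\begin{equation}\label{level}
W\cap\{\pi_i=t\}=W\cap\{h\geq 0,\ h'\geq 0\}.
\end{equation}
If $h$ and $h'$ vanish at the same point of $W$, disjointness forces $h'$ to be a negative multiple of $h$.

So, near each of its points $f$, a level set of $\pi_i$ coincides with the whole space, with a closed half-space bounded by a hyperplane through $f$, or with a hyperplane. These hyperplanes are linear, because $\pi_i$ is homogeneous of degree $0$. Call $t$ \emph{exceptional} for $i$ if $\{\pi_i=t\}$ has an interior point in $\A$. There are at most countably many exceptional values.

\smallskip
\emph{Step 3: if $x\in V'$ and $u_i(x)$ is not exceptional for $n$ indices $i$, then near each of its points $f$ the fibre $\pi^{-1}(x)$ coincides with the line $\R f$.} By Step 2, near each of its points the fibre is an intersection of $n$ linear hyperplanes, hence a linear subspace. Let $L$ be this subspace at $f$. Consider the points of $L\setminus\{0\}$ near which the fibre coincides with $L$. They form an open set. This set is also closed: a limit point lies in the fibre by Step 1, and the subspace at that point must again be $L$.

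If $\dim L\geq 2$, then $L\setminus\{0\}$ is connected, so it lies in $\Lambda$ and the type is constant on it. This is impossible, since it contains $f$ and $-f$.

\smallskip
\emph{Step 4: there are no exceptional values.} Suppose that $\pi_a=t$ on a non-empty open set $O$. We may assume that $g_a$ has a maximum at $t$ for all $g\in O$. Since $n\geq 2$, there is a small axis in $V'$ on which $u_a=t$. Along it, $n+1$ of the $u_j$ are injective. So Step 3 applies at some point $x$ of this axis.

Choose $f\in\pi^{-1}(x)$ such that $f_a$ has a maximum at $t$. For $g\in O$ and small $\theta>0$, the relation $f+\theta g$ lies in $\Lambda$, and its $a$-th component has its maximum at $t$. Hence $f$ is a limit of interior points of $\{\pi_a=t\}$, and near $f$ this level set contains a half-space.

Take $I$ containing $a$. Near $f$, the fibre $\pi^{-1}(x)$ contains the intersection of this half-space with $n-1$ linear hyperplanes through $f$. As $\dim\A=n+1$, this intersection has dimension at least $2$, contrary to Step 3.

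\smallskip
\emph{Conclusion.} Take $f^0\in\pi^{-1}(x_0)$, and a convex open neighbourhood $W\subset\Lambda$ of $f^0$. By Step 4 and (\ref{level}), every level set of $\pi_i$ in $W$ is the intersection of $W$ with a linear hyperplane. By Step 3, every fibre of $\pi$ in $W$ is the intersection of $W$ with a line. So $\pi$ induces a continuous injection from the image $\Omega$ of $W$ in $\PP(\A)$ into $V'$. By invariance of domain, it is a homeomorphism onto a neighbourhood of $x_0$. Finally, each $f^0_i$ is strictly monotone on $[-\delta,0]$ and on $[0,\delta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use Theorem \ref{abel} below, whose proof is independent of this section. Assume that $u_i(x_0)=0$. Identify a neighbourhood of $x_0$ with $\Omega$, and regard the points of $\Omega$ as hyperplanes $H$ of the dual projective space. Let $H_0$ correspond to $x_0$.

For $t\in u_i(\Omega)$, the level set $\{u_i=t\}$ consists of the $H\in\Omega$ which pass through a certain point $\tau_i(t)$. The map $\tau_i$ is injective. It is also continuous. Indeed, let $t_m\to t$ and $\tau_i(t_m)\to\tau$. Since $u_i$ is a coordinate, there are $H_m\to H$ in $\Omega$ with $u_i(H_m)=t_m$, so some $H\in\Omega$ passes through $\tau$. Every $H'\in\Omega$ through $\tau$ is a limit of hyperplanes through the $\tau_i(t_m)$, so $u_i(H')=t$. This forces $\tau=\tau_i(t)$.

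For small $\eta$, the set $\Gamma_i=\tau_i([-\eta,\eta])$ is thus a Jordan arc. Every $H$ near $H_0$ meets it only at the point $\tau_i(u_i(H))$. Any $n$ of the points $\tau_i(0)$ are independent, because the corresponding level sets meet only at $H_0$. The functions $f^0_i\circ\tau_i^{-1}$ satisfy the hypothesis of Theorem \ref{abel}. That theorem gives the curve $C$ and properties 1, 2 and 3, with $\varphi_i=\tau_i^{-1}$.

The rank is now computed by the classical argument of Poincar\'e. Let $v_i$ be a real analytic parameter on $C$ centred at $p_i(x_0)$, viewed as a function of $H$. Any $n$ of the forms $\ell_i=dv_i(H_0)$ are independent. Write each $f_i$ as an analytic function of $v_i$, and consider the linear map
\begin{equation}\label{jet}
f\longmapsto\big(f_1'(0),\ldots,f_n'(0),f_1''(0)\big)\in\R^{n+1}.
\end{equation}
Suppose that a non-trivial $f$ lies in its kernel. Then $f_i'(0)=0$ for all $i$, and by Lemma \ref{uc} some $f_i$ is not constant near $0$. The terms of lowest order give $\sum c_i\ell_i^k=0$, where $k\geq 2$, the $c_i$ are not all zero, and $c_1=0$ if $k=2$.

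Choose $i$ with $c_i\neq 0$. There are at most $k(n-1)$ other non-zero terms, and we divide them into $k$ groups of at most $n-1$. For each group, differentiate along a vector which is annihilated by the forms of that group and not by $\ell_i$. This gives $c_i=0$, a contradiction. So (\ref{jet}) is injective modulo trivial relations, and the rank is $n+1$.
\end{proof}

\begin{corollary}\label{cor}
Let $\alpha_1,\ldots,\alpha_{2n}$ be continuous curves in $\R^{n+1}$ which satisfy {\rm (\ref{dt})} for a topological web $(u_i)$ on $U$. Let $X:U\to\R^{n+1}$ be the common value of the two sides, and suppose that $X(U)$ lies in no hyperplane. Then $X$ maps a neighbourhood of each point of $U$ homeomorphically onto a real analytic hypersurface. Up to a translation, this hypersurface is parametrized by
$$\sum_{i=1}^n\int^{p_i}(\omega_0,\ldots,\omega_n),$$
where the $\omega_k$ are abelian differentials on a real curve of degree $2n$ in $\mathbb{CP}^n$. The corresponding pieces of the curves $\alpha_i$ are non-singular analytic arcs.
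\end{corollary}

\begin{proof}
The $n+1$ components of (\ref{dt}) are relations. They are independent, because no non-zero linear form is constant on $X(U)$. So Theorem \ref{main} applies, and they form a basis of the relations. The map (\ref{jet}) is then bijective, so the vectors $d\alpha_i/dv_i$, $1\leq i\leq n$, are independent at $0$. Thus $X$ is an analytic immersion in the chart $(v_1,\ldots,v_n)$. The same argument applies to the last $n$ indices.
\end{proof}

\begin{example}\label{sharp}
The number $n+1$ cannot be replaced by $n$. Let $\psi:\R\to\R$ be $\frac12$-Lipschitz and of class $\mathcal{C}^1$ on no interval. The functions
$$u_1=x,\qquad u_2=y,\qquad u_3=x+y,\qquad u_4=x+2y+\psi(x)$$
form a topological web with two independent relations. Suppose that near some point it is homeomorphic to a smooth web $(v_i)$. Continuous relations of a smooth web are smooth, as one sees by averaging along the leaves of one foliation and changing variables. So $x$ and $\psi(x)$ are smooth functions of $v_1$. Then $\psi$ is smooth on some interval, which is false.
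\end{example}

\begin{example}
Let $E$ be a continuous dispersion law on four open intervals, such that chords of its graph over two different intervals are never parallel. Consider the resonant quadruples, with one $k_i$ in each interval:
$$k_1+k_2=k_3+k_4,\qquad E(k_1)+E(k_2)=E(k_3)+E(k_4).$$
The maps $(k_i,k_j)\mapsto(k_i\pm k_j,\,E(k_i)\pm E(k_j))$ are injective, hence open. So the $k_i$ form a topological web on each connected component of the resonant set, and momentum and energy are two independent relations. Suppose that a continuous function $\chi$ gives a third independent relation. Then Corollary \ref{cor} shows that the four curves $k\mapsto(k,E(k),\chi(k))$ are analytic near every quadruple of this component, and that they come from a plane quartic. For smooth $E$, the link with quartics is due to Balk and Ferapontov \cite{BF}.
\end{example}

\section{The inverse Abel problem}

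Let $\Gamma_1,\ldots,\Gamma_d$ be compact Jordan arcs in $\mathbb{RP}^n$, $n\geq 2$, and let $H_0$ be a hyperplane. Suppose that every hyperplane $H$ near $H_0$ meets each $\Gamma_i$ at exactly one point $p_i(H)$, and that the points $p_i(H_0)$ are distinct. By compactness, $p_i$ is continuous. Let $F_i$ be continuous functions on $\Gamma_i$, defined near $p_i(H_0)$. We say that $(F_i)$ has \emph{constant trace} if $\sum F_i(p_i(H))$ is constant near $H_0$.

\begin{theorem}\label{abel}
Suppose that there is a system $(F_i)$ of constant trace in which no $F_i$ is constant on a subarc. Then, near the points $p_i(H_0)$, the arcs $\Gamma_i$ are real analytic, transversal to $H_0$, and contained in a real algebraic curve $C$ of degree $d$. For every system $(G_i)$ of constant trace, the $dG_i$ are, near these points, the restrictions of one abelian differential on $C$.
\end{theorem}

\begin{remark}
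We shall use the holomorphic version of this theorem \cite{Griffiths,HP}, \cite[Chapter 4]{PP}, which reads as follows. Let $C_1,\ldots,C_d$ be germs of smooth complex curves in $\mathbb{CP}^n$ which meet a hyperplane $H_0$ transversally at distinct points. Let $\omega_i\not\equiv 0$ be holomorphic $1$-forms on them with $\sum p_i^*\omega_i=0$ near $H_0$. Then the $C_i$ lie in a reduced algebraic curve of degree $d$, and the $\omega_i$ are the restrictions of one abelian differential on it.
\end{remark}

\begin{proof}
Take affine coordinates $(z',z_n)\in\R^{n-1}\times\R$, in a chart containing the points $p_i(H_0)$, such that $H_0=\{z_n=0\}$. For $\xi=(\xi_0,\xi')\in\R\times\R^{n-1}$, put
$$H_\xi=\{z_n=\xi_0+\xi'\cdot z'\}.$$
The hyperplanes with $\xi'=0$ show that, near $p_i(H_0)$, the arc $\Gamma_i$ is a continuous graph $z'=\gamma_i(s)$, $z_n=s$, with $|s|\leq\sigma$. We regard $F_i$ as a function of $s$.

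For small $\sigma$, the map $\gamma_i$ is Lipschitz. Otherwise there would be $s\neq t$ arbitrarily close to $0$ with $|s-t|/|\gamma_i(s)-\gamma_i(t)|$ arbitrarily small, and the two corresponding points would lie on some $H_\xi$ with $\xi$ arbitrarily small. It follows that, for small $\xi$, the function
$$t\longmapsto \xi_0+\xi'\cdot\gamma_i(t)-t$$
is strictly decreasing on $[-\sigma,\sigma]$ and has a single zero $s_i(\xi)$. This zero is continuous in $\xi$, and $s_i(s,0)=s$.

\smallskip
\emph{The traces are polynomials.} For a polynomial $P$ in $z'$, define the continuous function
$$R[P](\xi)=\sum_{i=1}^d\int_{-\sigma}^{s_i(\xi)}P(\gamma_i(t))\,dF_i(t).$$
The integrals are defined by integration by parts, since $P\circ\gamma_i$ is Lipschitz. In the sense of distributions we have
\begin{equation}\label{darboux}
\frac{\partial R[P]}{\partial\xi_k}=\frac{\partial R[z_kP]}{\partial\xi_0},\qquad 1\leq k\leq n-1 .
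\end{equation}
Indeed, if the $F_i$ are arbitrary $\mathcal{C}^1$ functions and $Y$ is the Heaviside function, then
$$R[P](\xi)=\sum_i\int_{-\sigma}^{\sigma}Y\big(\xi_0+\xi'\cdot\gamma_i(t)-t\big)\,P(\gamma_i(t))\,F_i'(t)\,dt ,$$
and (\ref{darboux}) holds under the integral sign for each $t$. The general case follows by uniform approximation of the $F_i$.

By hypothesis, $R[1]$ is constant. So for every multi-index $a\neq 0$,
$$\partial_{\xi_0}^{|a|}R[(z')^a]=\partial_{\xi'}^{a}R[1]=0 .$$
As $R[P]$ is continuous, $R[P](s,0)$ is therefore a polynomial in $s$, on an interval around $0$ which does not depend on $P$. Denoting its derivative by $T_P$, we obtain
\begin{equation}\label{trace}
\sum_i P(\gamma_i)\,dF_i=T_P(s)\,ds .
\end{equation}

\smallskip
\emph{The arcs are analytic.} Let $\lambda$ be a linear form on $\R^{n-1}$ which separates the points $\gamma_i(0)$. Restrict $s$ to an interval where the Lipschitz functions $\lambda_i=\lambda\circ\gamma_i$ take distinct values. Write $T_k$ for $T_{\lambda^k}$.

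The distributions $dF_i$ may be multiplied by Lipschitz functions, and the inverse of the Vandermonde matrix $(\lambda_i^k)_{0\leq k<d}$ has Lipschitz entries. By (\ref{trace}), we thus have $dF_i=m_i\,ds$ with $m_i$ continuous, and
\begin{equation}\label{mom}
\sum_i m_i\lambda_i^k=T_k\qquad\mbox{for all } k\geq 0 .
\end{equation}
Each open set $\{m_i\neq 0\}$ is dense, since $F_i$ is constant on no interval. So the polynomial
$$\Delta=\det(T_{j+k})_{0\leq j,k<d}=\prod_i m_i\,\prod_{i<j}(\lambda_i-\lambda_j)^2$$
is not identically zero.

Write $\prod_i(X-\lambda_i)=X^d+\sum_{k<d}c_kX^k$. By (\ref{mom}),
$$T_{j+d}+\sum_{k<d}c_kT_{j+k}=0,\qquad 0\leq j<d .$$
By Cramer's rule, $c_k$ agrees with a rational function of $s$ outside the zeros of $\Delta$. Since $c_k$ is continuous, this rational function has no pole on our interval. The $\lambda_i$ are thus simple roots of a polynomial with analytic coefficients, and they are analytic.

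The admissible forms $\lambda$ contain a basis, so the $\gamma_i$ are analytic near $0$. By (\ref{mom}), so are the $m_i$. The Vandermonde argument also applies to any system $(G_i)$ of constant trace, and it now shows that the $G_i$ are analytic.

\smallskip
\emph{The arcs are algebraic.} Complexify the graphs $\Gamma_i$ and the functions $F_i$. The graphs are transversal to $H_0$, and the trace remains constant for complex $\xi$. The holomorphic theorem gives a curve $C$ of degree $d$ and an abelian differential on it which extends the $dF_i$. The Zariski closure of our real arcs lies in $C$ and has degree at least $d$. So it is equal to $C$, and $C$ is real.

Finally, let $(G_i)$ have constant trace. For a generic constant $c$, none of the forms $dG_i+c\,dF_i$ vanishes identically. They therefore extend to an abelian differential on the same curve $C$, and by subtraction so do the $dG_i$.
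\end{proof}

\end{document}
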